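# Existence and number of surface states on anion-terminated zincblende semiconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

Olguín and Baquero found numerically, along one line of the (001) surface zone, that the anion termination of four II–VI semiconductors carries surface states that the cation termination lacks. We prove existence and counting theorems for such states in the same $sp^3s^*$ model, with spin–orbit coupling included exactly. Under three explicit inequalities, which CdTe, CdSe, ZnTe and ZnSe satisfy, every anion-terminated face of any Miller indices binds a band in the heteropolar gap. No cation-terminated sample of any shape has a level in the same energy range. On (001) a fourth inequality gives exactly two levels, counting spin, over half of the surface zone, and this half cannot be enlarged for all parameters. We also prove that the anion-terminated (001) face has a bound state in the projected fundamental gap at every point of the $\Gamma$–$X$ line.

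## I. INTRODUCTION

Surface states of polar semiconductors are usually found one compound and one face at a time. Transfer-matrix and Green's function methods solve each case numerically [1,2], and the dangling-bond, bridge-bond and $s$-like bands of ideal faces are known in this way [3].

Olguín and Baquero [4] treated the (001) face of CdTe, CdSe, ZnTe and ZnSe along $\Gamma$–$X$. Besides three nondispersive features, they reported a state $S_c$ for the cation termination and two states for the anion termination. One of the latter, $S_{a1}$, is near the top of the valence band. The other, $S_{a2}$, is near the heteropolar gap, which separates the anion $s$ band from the other valence bands. They suggested that the surface states could identify the termination, and proposed studying other directions. Later calculations found a similar pattern in III–V compounds and described the surface features as resonances [5].

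The general existence results known to us need more structure than this model has. Winding numbers count boundary states under chiral symmetry [6], for example on the one-orbital diamond lattice [7]. Recent extensions treat states whose amplitude vanishes on a sublattice [8]. The Weaire–Thorpe theorem [9] gives gaps independent of geometry, but for a two-parameter Hamiltonian. The $sp^3s^*$ model has no chiral symmetry, and its surface states generally occupy both sublattices.

In this paper we prove that the anion termination binds, and we count the levels. The main step is a two-sided estimate of the Hamiltonian reduced to the anion $s$ orbitals, valid for any shape of the sample. The tools we borrow are Schur complements and inertia [10], the creation of a surface by removing a layer [2], and binding at a one-dimensional band edge [11].

Section II contains the model and the estimate. Section III gives the general theorems and then discusses each compound. Section IV states the conclusions, and the Appendix lists the constants.

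## II. METHOD

### A. The formalism

We use the nearest-neighbor $sp^3s^*$ Hamiltonian [12] with on-site spin–orbit coupling [13]. Lengths are in units of one quarter of the lattice constant. An anion at $R$ is bonded to cations at $R+d_\nu$, where

$$d_\nu=(1,1,1),\quad(-1,-1,1),\quad(1,-1,-1),\quad(-1,1,-1).$$

The on-site energies are $E_s^b$, $E_*^b$ and $E_p^b+\lambda_b(1-3P)$, for $b=a$ (anion) or $c$ (cation). Here $\lambda_b\ge0$, and $P=(1-\mathbf L\cdot\boldsymbol\sigma)/3$ projects on $J=1/2$. With the anion orbital written first and $U=V_{xx}-V_{xy}$, the nonzero hoppings along $d$ are

$$
\begin{aligned}
&ss:\ \tfrac14V_{ss}, &&sp:\ \tfrac14V_1d^T, &&s^*p:\ \tfrac14V_{1*}d^T,\\
&ps:\ -\tfrac14V_2d, &&ps^*:\ -\tfrac14V_{2*}d, &&pp:\ t_d=\tfrac14(U+V_{xy}dd^T).
\end{aligned}
$$

We assume that $V_1,V_2,V_{xx},V_{xy}$ are nonzero.

A *sample* is any set of lattice atoms, with $H$ restricted to it. This is the ideal truncation of Ref. [4]. A sample is *anion-terminated* if each of its cations has all four neighbors, and *cation-terminated* if each of its anions does. A *face* is a half-crystal periodic in two directions. Both terminations exist for all Miller indices. For a face we fix the parallel wave vector $\mathbf k$ and take norms per surface cell. All counts include spin.

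For a spinor function $\psi$ on the anions, extended by zero outside the sample, define at each cation $c$ of the sample

$$(S\psi)_c=\tfrac14\sum_\nu\psi(c-d_\nu),\qquad (B\psi)_c=\tfrac14\sum_\nu d_\nu\psi(c-d_\nu).$$

Since $d_\nu\cdot d_{\nu'}=4\delta_{\nu\nu'}-1$,

$$d_\nu\cdot(B\psi)_c=\psi(c-d_\nu)-(S\psi)_c,\qquad |(S\psi)_c|^2+|(B\psi)_c|^2=\tfrac14\sum_\nu|\psi(c-d_\nu)|^2. \tag{1}$$

Let $m_i$ be the number of missing neighbors of anion $i$. Summing over the cations gives

$$\|S\psi\|^2+\|B\psi\|^2=\|\psi\|^2-w^2,\qquad w^2=\tfrac14\sum_i m_i|\psi_i|^2. \tag{2}$$

In the opposite direction, with sums over the bonds present at anion $i$, put

$$(G_0x)_i=\tfrac14\sum x(i+d),\quad (Gx)_i=\tfrac14\sum d\,x(i+d),\quad (Tx)_i=\sum t_d\,x(i+d),\quad n_i=\tfrac14\sum d.$$

Equation (2) and its analogue for $G$ give $\|B\|,\|G\|\le1$. Tetrahedral symmetry gives $\sum_\nu|t_{d_\nu}|=\tau I$, where

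$$\tau=\tfrac13\left(|V_{xx}+2V_{xy}|+2|U|\right).$$

The Cauchy–Schwarz inequality over bonds then yields $\|T\|\le\tau$.

We need the following functions of the energy $E$:

$$
\begin{aligned}
&\varepsilon_s=E_s^c-E,\quad \varepsilon_p=E_p^c+\lambda_c-E,\quad \varepsilon_a=E_*^a-E,\quad \varepsilon_c=E_*^c-E,\\
&\varepsilon=\varepsilon_p-V_{1*}^2/\varepsilon_a,\quad y=V_1/\varepsilon,\quad \rho=3\lambda_c/[\varepsilon(\varepsilon-3\lambda_c)],\\
&\alpha=y^2\varepsilon,\quad \alpha_+=y^2\varepsilon_p,\quad \alpha_s=V_{ss}^2/\varepsilon_s,\\
&\mu=\alpha+E-E_s^a,\quad u=V_{ss}V_2/\varepsilon_s+yV_{xy},\\
&\delta=E_p^a-2\lambda_a-E-V_2^2/\varepsilon_s-V_{2*}^2/\varepsilon_c-\tau^2(1/\varepsilon+5\rho).
\end{aligned}
$$

Two hypotheses are assumed throughout. The first says that the anion $s$ level lies well below all the others.

**(H1)** At $E=E_s^a$, the numbers $\varepsilon_s,\varepsilon_a,\varepsilon_c,\varepsilon-3\lambda_c,\delta$ are positive.

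These numbers decrease with $E$, so they are positive for all $E\le E_s^a$. In that range $\mu$ increases and has a single zero $\bar E$:

$$E_s^a-\bar E=\frac{V_1^2}{E_p^c+\lambda_c-\bar E-V_{1*}^2/(E_*^a-\bar E)}. \tag{3}$$

**(H2)** At $E=\bar E$, $\alpha_s\ge\alpha_+$.

### B. The reduced Hamiltonian

Let $H'$ be $H$ with the anion $s$ orbitals deleted. Let $E'$ be the bottom of the spectrum of $H'$ in the infinite crystal. Restriction to a sample cannot lower this bottom. For $E<E'$ define

$$F_E=E_s^a-E-K(H'-E)^{-1}K^\dagger, \tag{4}$$

where $K$ couples the anion $s$ orbitals to the rest. The quadratic form $F_E[\psi]$ is the minimum of $\langle\Psi,(H-E)\Psi\rangle$ over all $\Psi$ with anion $s$ component $\psi$.

**Lemma 1.** *We have $E'>E_s^a$. For every sample and every $E\le E_s^a$,*

$$F_E[\psi]\le-\mu\|\psi\|^2+\alpha_+w^2-(\alpha_s-\alpha_+)\|S\psi\|^2, \tag{5}$$

$$F_E[\psi]\ge-\mu\|\psi\|^2+\alpha w^2-(\alpha_s-\alpha)\|S\psi\|^2-\tfrac54\rho V_1^2\|PB\psi\|^2-\|r\|^2/\delta, \tag{6}$$

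*where*

$$r=y\,(V_{xy}\,n\psi+U\,G_0B\psi)-u\,GS\psi. \tag{7}$$

*Proof.* Call the anion $s^*$ and $p$ amplitudes $f$ and $\varphi$, and the cation amplitudes $x_s,x_*,x_p$. Write $Q=\langle\Psi,(H-E)\Psi\rangle$.

Completing the square in $f$ leaves the term $-V_{1*}^2\|B^\dagger x_p\|^2/\varepsilon_a\ge-V_{1*}^2\|x_p\|^2/\varepsilon_a$. The operator acting on $x_p$ may therefore be replaced by $\varepsilon-3\lambda_cP$, whose inverse is $1/\varepsilon+\rho P$. Completing the squares in the three cation amplitudes gives

$$
\begin{aligned}
Q\ge{}&(E_s^a-E)\|\psi\|^2+(E_p^a-2\lambda_a-E)\|\varphi\|^2-\|V_{ss}S\psi-V_2G^\dagger\varphi\|^2/\varepsilon_s\\
&-V_{2*}^2\|G^\dagger\varphi\|^2/\varepsilon_c-\|Z\|^2/\varepsilon-\rho\|PZ\|^2,
\end{aligned}
$$

with $Z=V_1B\psi+T^\dagger\varphi$. Now use $\|PZ\|^2\le\frac54V_1^2\|PB\psi\|^2+5\tau^2\|\varphi\|^2$ and expand the other squares:

$$Q\ge(E_s^a-E)\|\psi\|^2-\alpha_s\|S\psi\|^2-\alpha\|B\psi\|^2-\tfrac54\rho V_1^2\|PB\psi\|^2+\delta\|\varphi\|^2-2\,\mathrm{Re}\langle\varphi,r\rangle.$$

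Here $r=y\,TB\psi-(V_{ss}V_2/\varepsilon_s)GS\psi$. The first identity in (1) gives $TB\psi=UG_0B\psi+V_{xy}(n\psi-GS\psi)$, which turns this into (7).

For $\psi=0$, the discarded squares together with $\delta\|\varphi\|^2$ bound $Q$ below by a positive multiple of $\|\Psi\|^2$. Taking $E=E_s^a$ proves $E'>E_s^a$. For general $\psi$, minimizing over $\varphi$ and using (2) proves (6).

For (5), choose

$$\varphi=x_*=0,\qquad f=(yV_{1*}/\varepsilon_a)\psi,\qquad x_s=-V_{ss}S\psi/\varepsilon_s,\qquad x_p=-yB\psi.$$

The cation spin–orbit term is at most $\lambda_c\|x_p\|^2$. Also $V_1+yV_{1*}^2/\varepsilon_a=y\varepsilon_p$. Hence

$$Q\le(E_s^a-E+\alpha_+-\alpha)\|\psi\|^2-\alpha_s\|S\psi\|^2-\alpha_+\|B\psi\|^2,$$

and (2) gives (5). ∎

**Lemma 2.** *If $F_{\bar E}\le0$, the sample has no spectrum in $(\bar E,E')$. For a finite sample or a face, and $\bar E\le E<E'$, the spectrum in $(E,E')$ consists of as many eigenvalues as $F_E$ has positive eigenvalues. None of them exceeds $E_s^a$.*

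*Proof.* By block elimination, $H-E$ is congruent to $F_E\oplus(H'-E)$. By (4), $dF_E/dE\le-1$, which proves the first statement.

By (5) and (H2), $F_E\le\alpha_+w^2-(E-\bar E)$ for $E\ge\bar E$. The form $w^2$ has finite rank for a finite sample or a face. Thus for $E>\bar E$ the essential spectrum of $F_E$ is strictly negative, and $F_E$ has finitely many nonnegative eigenvalues.

These eigenvalues decrease continuously and strictly. Each passage through zero is an eigenvalue of $H$ of the same multiplicity. All have passed once $E>E_s^a$, since (4) is then negative. ∎

## III. RESULTS

We begin with the results that hold for all orientations, then specialize to (001), and finally apply the results to the four compounds. Constants are evaluated at $\bar E$, where $\mu=0$, unless another energy is named.

### A. The heteropolar gap for any orientation

The existence statement needs one more inequality:

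**(H3)** $(\sqrt3\,|V_{xy}|+|U|)^2<4\varepsilon\delta$.

**Theorem 1.**

*(a) The maximum of the two lowest bulk bands is exactly $\bar E$, and it is reached at $W$. The interval $(\bar E,E')$ lies in the heteropolar gap.*

*(b) A cation-terminated sample of any shape has no spectrum in $(\bar E,E')$. Any finite sample or face has at most two levels there per under-coordinated anion (per surface cell, for a face).*

*(c) Under (H3), every anion-terminated face has a bound state in $(\bar E,E_s^a]$ for all $\mathbf k$ in a neighborhood of the projection of $W$.*

*Proof.* By (5) and (H2), $F_{\bar E}\le\alpha_+w^2$. The rank of $w^2$ is twice the number of under-coordinated anions, so Lemma 2 gives (b). In the bulk $w=0$, so exactly two bands lie below each energy in $(\bar E,E')$.

Take $W=(\pi/4,0,\pi/2)$ and $\psi(R)=e^{iW\cdot R}\chi$, with $\chi$ the unit spinor along $+x$. The four phases $e^{iW\cdot d_\nu}$ are the corners of a square. At every fully coordinated cation,

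$$(S\psi)_c=0,\qquad (B\psi)_c=-\tfrac1{\sqrt2}(0,1,i)\,e^{iW\cdot c}\chi.$$

The second expression has $L_x=1$ and spin along $+x$. It is therefore a pure $J=3/2$ state, and $PB\psi=0$.

In the bulk we also have $n=0$ and $G_0B\psi=0$, so $r=0$. Equations (5) and (6) then give $F_{\bar E}[\psi]=0$. Since $F_{\bar E}\le0$, the energy $\bar E$ is a bulk eigenvalue at $W$. This proves (a).

For (c), restrict the same $\psi$ to the face. Every cation is fully coordinated, so $S\psi$ and $PB\psi$ still vanish. Only the anions with missing bonds contribute to $w$ and $r$.

At an anion with $m$ missing bonds, $|n|=\sqrt{m(4-m)}/4$. The sum of the remaining phases has modulus at most $c_m=1,\sqrt2,1,0$ for $m=1,2,3,4$. Since $\alpha=y^2\varepsilon$, the contribution of this anion to (6) is at least

$$\frac{y^2m}{4\delta}\left[\varepsilon\delta-\frac{\big(|V_{xy}|\sqrt{m(4-m)}+c_m|U|\big)^2}{4m}\right].$$

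The subtracted term is largest at $m=1$. By (H3), every contribution is positive.

To normalize $\psi$, multiply it by a function of depth that equals one near the surface and then falls linearly to zero over $L$ layers. This makes $S\psi$, $PB\psi$ and $r$ of order $1/L$ on $O(L)$ atoms per cell. The total cost in (6) is $O(1/L)$. Thus $F_{\bar E}[\psi]>0$ for large $L$. The inequality persists for nearby $\mathbf k$, and Lemma 2 applies. ∎

Within this energy range, the termination is therefore identifiable for every orientation.

### B. The exact count on (001)

Let the crystal occupy $z\ge0$, with anion layers $l=0,1,\dots$ and cation layer $l$ between anion layers $l$ and $l+1$. The surface zone is $|k_x|+|k_y|\le\pi/2$. The $\Gamma$–$X$ line of Ref. [4] is $k_y=0$. For $0<t\le1$ define

$$\Phi(t)=\frac\alpha2-\frac{(\alpha_s-\alpha)t}{4}-\frac{5\rho V_1^2(1+t)^2}{24\,t}-\frac{\left[\,|u|\sqrt t+|y|\big(|V_{xy}|+|U|\sqrt{1+t}\big)\right]^2}{4\delta}. \tag{8}$$

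**Theorem 2.** *Count the levels of the anion-terminated (001) face in $(\bar E,E')$.*

*(a) If $\Phi(t)>0$ for some $t$, there are exactly two at every $\mathbf k$ with $k_xk_y\ge0$. This includes the whole $\Gamma$–$X$ line.*

*(b) If $\Phi(1)>0$, there are exactly two throughout the zone.*

*(c) There are none wherever*

$$-(\alpha_s-\alpha_+)\sin2k_x\,\sin2k_y\ge2\alpha_+. \tag{9}$$

*Proof.* Put $p=\cos(k_x+k_y)$ and $q=\cos(k_x-k_y)$. Both are nonnegative, and $p^2-q^2=-\sin2k_x\sin2k_y$. After removing the Bloch phase,

$$(S\psi)_l=\tfrac12(p\psi_l+q\psi_{l+1}),\qquad (G_0x)_l=\tfrac12(px_l+qx_{l-1}),\qquad x_{-1}=0.$$

Moreover $w^2=|\psi_0|^2/2$ and $\|n\psi\|=|\psi_0|/2$. Theorem 1(b) allows at most two levels.

For (a) we have $p\le q$. Take $\psi_l=\xi^l\chi$ with any unit spinor $\chi$, where

$$\xi=-\zeta p/q,\qquad \zeta=(1-t)/(1+t).$$

If $q=0$, take $\xi=0$. Since $|\xi|\le\zeta$,

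$$\|\psi\|^2\le\frac{(1+t)^2}{4t},\qquad \|S\psi\|^2=\frac{(p+q\xi)^2}{4(1-\xi^2)}\le\frac t4.$$

We have $(B\psi)_l=\xi^lb\otimes\chi$ for an orbital vector $b$, and $|b|\le1$ by (1). The identity $(q+p\xi)^2-(p+q\xi)^2=(q^2-p^2)(1-\xi^2)$ gives

$$\|G_0B\psi\|^2=\frac{|b|^2}4\left[p^2+\frac{(q+p\xi)^2}{1-\xi^2}\right]=|b|^2\left(\frac{q^2}4+\|S\psi\|^2\right)\le\frac{1+t}4.$$

In a normalized product of an orbital vector and a spinor, $|\langle\mathbf L\cdot\boldsymbol\sigma\rangle|\le1$. Hence $\|PB\psi\|^2\le\frac23\|B\psi\|^2\le\frac23\|\psi\|^2$.

Inserting these bounds in (6) and (7) gives $F_{\bar E}[\psi]\ge\Phi(t)$ for every $\chi$. So $F_{\bar E}$ is positive on a two-dimensional space, and Lemma 2 proves (a).

For $t=1$ take $\xi=0$. The same bounds then hold for all $p$ and $q$, which proves (b).

For (c), a telescoping sum gives, for every $\psi$,

$$4\|S\psi\|^2=\sum_l|q\psi_l+p\psi_{l+1}|^2+(p^2-q^2)|\psi_0|^2\ge(p^2-q^2)|\psi_0|^2.$$

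With (5) and (9) this gives $F_{\bar E}\le0$. ∎

The half zone in (a) is optimal. Take the ZnSe parameters, set $\lambda_c=0$ and let $V_1\to0$. Then $\Phi(t)>0$ for small enough $t$, because $(|V_{xy}|+|U|)^2<2\varepsilon\delta$. At the same time $\alpha_+\to0$, so (9) eventually holds at every interior point of the other half. The line studied in Ref. [4] is thus on the border of the region where binding is guaranteed.

### C. The fundamental gap

Write $A$ and $C$ for the anion and cation on-site blocks of $H$, and $\mathcal T$ for the hopping block.

**Lemma 3.** *Let $E$ lie in a bulk gap and not be an eigenvalue of $A$. Suppose the number of bands below $E$ equals the number of levels of one anion below $E$. Then*

$$M=C-E-\mathcal T^\dagger(A-E)^{-1}\mathcal T$$

*is strictly positive, and $E$ is outside the spectrum of every anion-terminated sample.*

*Proof.* At each bulk wave vector, the inertia of $H-E$ is the sum of the inertias of $A-E$ and $M$ [10]. Hence $M>0$, uniformly over the compact zone.

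In an anion-terminated sample, all anions adjacent to a retained cation are present. Its Schur complement is therefore the restriction of the bulk $M$, and is also strictly positive. ∎

By the min–max principle, the third band lies below the lowest anion level above $E_s^a$. Lemma 3 therefore applies from $E_s^a$ up to the top of the heteropolar gap. For anion-terminated samples, the counts in Theorems 1 and 2 are consequently counts in the *whole* bulk heteropolar gap.

Now let $(E_v,E_c)$ be the gap above the eighth band, and suppose

$$E_v<E_0:=E_p^a+\lambda_a<E_c\le E_*^a. \tag{10}$$

Let $E_v(\mathbf k)$ be the top of the valence bands projected on (001). Let $N(\mathbf k)$ be the number of levels of the anion-terminated (001) face in $(E_v(\mathbf k),E_c)$.

**Theorem 3.** *Assume (10).*

*(a) No anion-terminated sample has spectrum in $(E_0,E_c)$.*

*(b) $N(k_x,k_y)+N(k_x,-k_y)\ge1$. Thus there is a bound state in $(E_v(\mathbf k),E_0]$ on the whole $\Gamma$–$X$ line, and on at least half of the zone. If $E_v(0)$ is the $\Gamma_8$ level, then $N(0)\ge2$.*

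*(c) Without spin–orbit coupling, $N$ is 2 or 4 on the $\Gamma$–$X$ line. If $E_v(0)$ is the $\Gamma_{15}$ level, then $N(0)=4$.*

*Proof.* Part (a) is Lemma 3.

Removing one cation layer from the bulk leaves two anion-terminated faces [2]. The twofold rotation about $x$ exchanges them and sends $k_y$ to $-k_y$. Let $g(E)$ be the block of the bulk resolvent $(H-E)^{-1}$ on the removed layer, at fixed $\mathbf k$.

The map $v\mapsto(H-E)^{-1}v$ is a bijection from $\ker g(E)$ onto the eigenspace of the cut crystal. In the gap, $dg/dE>0$. On $(E_0,E_c)$, $g$ is the average of $M^{-1}$ over $k_z$, and is positive by Lemma 3. It follows that $N(k_x,k_y)+N(k_x,-k_y)$ equals the number of negative eigenvalues of $g(E)$ as $E\downarrow E_v(\mathbf k)$.

Choose a $k_z$ at which $E_v(\mathbf k)$ is reached, and let $D$ be the dimension of the eigenspace there. We claim that no nonzero vector of this eigenspace vanishes on the cations.

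Such a vector would be an eigenvector of $A$. Interlacing gives $E_v(\mathbf k)\ge E'>E_s^a$, and also $E_v(\mathbf k)<E_0$. The vector would therefore be an anion $J=1/2$ state $\boldsymbol\sigma\chi$. With $h_\nu$ the Bloch phases of the four bonds, the cation $s$ and $p$ equations read

$$\sum_\nu h_\nu(d_\nu\cdot\boldsymbol\sigma)\chi=0,\qquad \sum_\nu h_\nu\left[U\boldsymbol\sigma+V_{xy}d_\nu(d_\nu\cdot\boldsymbol\sigma)\right]\chi=0.$$

Contracting the second equation with $\boldsymbol\sigma$ gives $3V_{xx}\sum_\nu h_\nu\chi=0$, so its $U$ term vanishes. The four vectors $(1,d_\nu)$ are independent. Hence $(d_\nu\cdot\boldsymbol\sigma)\chi=0$ for each $\nu$, and $\chi=0$. This proves the claim, so the cation parts span a space of dimension $D$.

For nonzero $v$ in that space, write

$$\langle v,g(E)v\rangle=\left\langle\sum_j\frac{|\langle u_j(k_z),v\rangle|^2}{E_j(k_z)-E}\right\rangle_{k_z}.$$

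The bands $E_j$ and eigenvectors $u_j$ can be chosen analytic in $k_z$ [14]. The conduction terms stay bounded and all valence terms are negative. At least one valence term has a nonzero numerator at the band maximum, so its integral diverges as $E\downarrow E_v(\mathbf k)$.

By monotonicity and compactness of the unit sphere, $g$ becomes negative definite on this space. Therefore

$$N(k_x,k_y)+N(k_x,-k_y)\ge D.$$

We always have $D\ge1$, and $D\ge4$ at $\Gamma_8$. This proves (b).

Without spin–orbit coupling, $N$ is even. On the line $k_y=0$, each orbital level of the face gives one even and one odd level of the cut crystal under the rotation. The odd orbital block of $g$ acts on $p_y,p_z$ and has dimension two. It therefore has at most two zeros, so $N\le4$. At $\Gamma_{15}$ we have $D\ge6$, which forces $N(0)=4$. ∎

The bound $E_0$ cannot be lowered in general. Suppose $\lambda_a=0$, $V_{xx}V_{xy}>0$ and $k_x=k_y$. The familiar bridge-bond state [3],

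$$\varphi_l=\left[-\frac{U\cos(k_x+k_y)}{V_{xx}+V_{xy}}\right]^l(1,-1,0)\chi,$$

with all other amplitudes zero, is then an exact bound state at $E_0$.

### D. CdTe(001)

The Appendix verifies (H1)–(H3) and $\Phi>0$ for all four compounds. For Theorem 3 we take as input the bulk fundamental gaps $(0,E_g)$, with top at $\Gamma_8$, reported in Ref. [4].

CdTe has exactly two levels in $(-8.90,-8.19]$ eV for $k_xk_y\ge0$. This interval contains the value $-8.5$ eV given for $S_{a2}$. By (9), the band is absent from the heteropolar gap where $-\sin2k_x\sin2k_y\ge0.60$. At the zone center there is a Kramers pair in $(0,0.66)$ eV, strictly above the valence band.

### E. CdSe(001)

There are exactly two levels in $(-10.43,-10.16)$ eV for $k_xk_y\ge0$, in agreement with the reported $-10.4$ eV. The zone center also has a Kramers pair in $(0,1.18)$ eV.

### F. ZnTe(001)

Here $\Phi(1)>0$, so the heteropolar gap holds exactly two levels throughout the zone. The zone center also has a Kramers pair in $(0,0.99)$ eV.

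Reference [4] places $S_{a2}$ between $-11.6$ and $-11.7$ eV. For the printed parameters, this is below the gap edge $\bar E=-11.55$ eV. We can locate the actual levels at the end of the line, $\mathbf k=(\pi/2,0)$, where $p=q=0$ and $S\psi=0$.

At $E=-10.4$ eV we have $\mu=1.356>\alpha_+/2=1.333$, so (5) is negative. At $E=-10.7$ eV, for a unit spinor on the top layer, (6) gives

$$F_E\ge\frac\alpha2-\mu-\frac5{12}\rho V_1^2-\frac{y^2V_{xy}^2}{4\delta}=1.255-0.999-0.006-0.130>0.$$

Both levels therefore lie between $-10.7$ and $-10.4$ eV, at least 1 eV above the reported value.

### G. ZnSe(001)

There are exactly two levels in $(-12.502,-12.427]$ eV for $k_xk_y\ge0$. They are absent from the gap as soon as $-\sin2k_x\sin2k_y\ge0.047$. The half zone of Theorem 2(a) is thus nearly the entire region of existence in this compound. The zone center also has a Kramers pair in $(0,1.98)$ eV.

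## IV. CONCLUSIONS

Under (H1)–(H3), the anion termination binds a state just above the lowest valence band for every surface orientation, and the cation termination never does. On (001) we obtained the exact number of these levels in the four compounds, a region where they must exist, and a region where they cannot. We also proved that the anion-terminated (001) face binds a state above the projected valence band along the entire $\Gamma$–$X$ line. Spin–orbit coupling was not treated as a perturbation in any of these results.

The theorems concern ideal truncation and nearest-neighbor hopping. They do not address reconstruction, the cation state $S_c$, or the nondispersive features of Ref. [4]. With spin–orbit coupling, the count in the fundamental gap is only a lower bound. An exact count there, and its extension to other faces, remain open.

## APPENDIX

The parameters, in eV, are those printed in Ref. [4]. We identify $V_1,V_2$ with $V_{sp}^{ac},V_{sp}^{ca}$ and $V_{1*},V_{2*}$ with $V_{s^*p}^{ac},V_{s^*p}^{ca}$. We read the entries $V_{s^*s^*}^{a,c}$ as the $s^*$ on-site energies.

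| | CdTe | CdSe | ZnTe | ZnSe |
|---|---|---|---|---|
| $E_s^a$ | −8.19210 | −10.16740 | −9.19000 | −12.42728 |
| $E_p^a$ | 0.32790 | 1.03400 | 0.62682 | 1.78236 |
| $E_*^a$ | 10.44540 | 6.02650 | 6.22682 | 7.84986 |
| $E_s^c$ | −0.95000 | 1.07977 | −1.42000 | 0.04728 |
| $E_p^c$ | 6.93790 | 7.64650 | 3.77952 | 5.52031 |
| $E_*^c$ | 6.62960 | 3.96150 | 6.77952 | 8.52011 |
| $V_{ss}$ | −5.00000 | −2.89240 | −6.64227 | −6.50203 |
| $V_{xx}$ | 2.13600 | 3.01320 | 1.94039 | 3.30861 |
| $V_{xy}$ | 4.52817 | 5.73040 | 4.07748 | 5.41204 |
| $V_1$ | 3.31200 | 2.16040 | 5.92472 | 1.13681 |
| $V_2$ | 3.63824 | 5.65560 | 4.67265 | 5.80232 |
| $V_{1*}$ | 2.52468 | 2.11640 | 2.96202 | 3.26633 |
| $V_{2*}$ | 2.94540 | 2.21680 | 3.82679 | 1.86997 |
| $\lambda_a$ | 0.32267 | 0.14300 | 0.36226 | 0.19373 |
| $\lambda_c$ | 0.07567 | 0.06700 | 0.02717 | 0.01937 |
| $E_g$ | 1.602 | 1.78 | 2.39 | 2.82 |

The constants below follow by direct substitution. The first row is evaluated at $E_s^a$, where the other quantities in (H1) all exceed 7 eV. The remaining energy-dependent constants are evaluated at the root $\bar E$ of (3).

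| | CdTe | CdSe | ZnTe | ZnSe |
|---|---|---|---|---|
| $\delta(E_s^a)$ | 3.41 | 5.08 | 3.46 | 8.78 |
| $\bar E$ | −8.896 | −10.429 | −11.551 | −12.501 |
| $\varepsilon$ | 15.580 | 17.870 | 14.865 | 17.516 |
| $\alpha$ | 0.7041 | 0.2612 | 2.3615 | 0.0738 |
| $\alpha_+$ | 0.7190 | 0.2652 | 2.4399 | 0.0760 |
| $\alpha_s$ | 3.146 | 0.727 | 4.355 | 3.369 |
| $y$ | 0.2126 | 0.1209 | 0.3986 | 0.0649 |
| $u$ | −1.327 | −0.729 | −1.438 | −2.655 |
| $10^4\rho$ | 9.49 | 6.37 | 3.71 | 1.90 |
| $\delta$ | 4.399 | 5.451 | 6.914 | 8.878 |
| Left side of (H3) | 105 | 160 | 85 | 132 |
| Right side of (H3) | 274 | 390 | 411 | 622 |
| $t$ | 0.04 | 0.04 | 1 | 0.01 |
| First term of (8) | 0.3520 | 0.1306 | 1.1807 | 0.0369 |
| Second term | −0.0244 | −0.0047 | −0.4983 | −0.0082 |
| Third term | −0.0586 | −0.0167 | −0.0108 | −0.0052 |
| Fourth term | −0.1734 | −0.0632 | −0.6587 | −0.0160 |
| $\Phi(t)$ | 0.096 | 0.046 | 0.013 | 0.007 |
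| $E_0$ | 0.651 | 1.177 | 0.989 | 1.976 |

## REFERENCES

1. E. J. Mele and J. D. Joannopoulos, Phys. Rev. B **17**, 1816 (1978).
2. J. Pollmann and S. T. Pantelides, Phys. Rev. B **18**, 5524 (1978).
3. I. Ivanov, A. Mazur and J. Pollmann, Surf. Sci. **92**, 365 (1980).
4. D. Olguín and R. Baquero, arXiv:cond-mat/9501092 (1995).
5. D. Olguín, R. de Coss and R. Baquero, arXiv:cond-mat/9606096 (1996). See also *Frontier induced semi-infinite-medium (FISIM) states at semiconductor surfaces and interfaces*, Eur. Phys. J. B (2003), doi:10.1140/epjb/e2003-00080-0.
6. S. Ryu and Y. Hatsugai, Phys. Rev. Lett. **89**, 077002 (2002).
7. R. Takahashi and S. Murakami, arXiv:1304.7592 (2013).
8. I. Iakoub, N. Levasseur, K. Lionnet and R. MacKenzie, arXiv:2608.01368 (2026); I. Iakoub, N. Levasseur and R. MacKenzie, arXiv:2609.03173 (2026).
9. D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971).
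10. E. V. Haynsworth, Linear Algebra Appl. **1**, 73 (1968).
11. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
12. P. Vogl, H. P. Hjalmarson and J. D. Dow, J. Phys. Chem. Solids **44**, 365 (1983).
13. D. J. Chadi, Phys. Rev. B **16**, 790 (1977).
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II, Sec. 6.
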